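\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Fl}{\overline{\F}_\ell}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\diag}{diag}

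\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Lefschetz numbers and the inverse Galois problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khare, Larsen and Savin that, for every prime $\ell$, every even $n$ and every $t$, one of $\PSp_n(\F_{\ell^k})$ and $\PGSp_n(\F_{\ell^k})$ is a Galois group over $\Q$ for some multiple $k$ of $t$. The self-dual cusp form that is needed comes from the topological Lefschetz formula, rather than from functorial transfer or the twisted trace formula.
\end{abstract}

\maketitle

\section{Introduction}

Groups of Lie type of fixed rank over large fields of fixed characteristic are a hard case of the inverse Galois problem, and rigidity methods say little about them. Wiese \cite{Wiese} used modular forms to realize $\PSL_2(\F_{\ell^k})$ or $\PGL_2(\F_{\ell^k})$ over $\Q$ for each prime $\ell$ and infinitely many $k$. Khare, Larsen and Savin \cite{KLS} extended this to all symplectic groups.

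\begin{theorem}[Khare--Larsen--Savin]\label{main}
Let $\ell$ be a prime, and let $n=2m$ and $t$ be positive integers. There is a positive multiple $k$ of $t$ such that $\PSp_n(\F_{\ell^k})$ or $\PGSp_n(\F_{\ell^k})$ is the Galois group of an extension of $\Q$. The extension can be taken unramified outside $\infty$, $\ell$ and one further prime.
\end{theorem}

The purpose of this paper is to give a simpler proof. We keep the outline of \cite{KLS}. One reduces modulo $\ell$ the Galois representation of a self-dual cuspidal representation $\Pi$ of $\GL_n(\A)$, where $\A$ is the ring of adeles of $\Q$. The representation $\Pi$ is supercuspidal at an auxiliary prime. This prime is chosen by the Hermite--Minkowski theorem so that its decomposition group lies in every normal subgroup of small index in the image, a device due to Khare and Wintenberger \cite{KW}. There are then two things to do:
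\begin{enumerate}
\item construct $\Pi$ (Theorem \ref{global});
\item show that the local condition forces a large image (Theorem \ref{large}).
\end{enumerate}

We know of three earlier ways to carry out (1). In \cite{KLS}, a generic cusp form on $\SO_{2m+1}$ is built from Poincar\'e series, using estimates for Whittaker functions of integrable discrete series. It is then transferred to $\GL_n$ by the theorems of Cogdell, Kim, Piatetski-Shapiro and Shahidi and of Jiang and Soudry. Arias-de-Reyna, Dieulefait, Shin and Wiese \cite{ADSW} use Plancherel equidistribution on $\SO_{2m+1}$ and Arthur's classification. Chenevier and Clozel \cite{CC} stay on $\GL_n$ and use the twisted trace formula. They let the weight tend to infinity, so that the class with twisted centralizer $\Sp_n$ dominates, and they need the non-vanishing of a local twisted orbital integral.

Our construction is closest to the last of these, but it is topological. Let $\theta$ be the involution of $\GL_n$ that fixes $\Sp_n$. On a suitable locally symmetric space for $\PGL_n$, its fixed set is a union of arithmetic quotients of the Siegel upper half space, so its Lefschetz number is non-zero. We choose a supercuspidal representation that is induced from a $\theta$-invariant \emph{character $\chi$ of odd order}. This character defines a cyclic covering of odd degree whose deck transformations $c$ commute with $\theta$. If $c\ne1$, then $\theta c$ has no fixed point, because its square $c^2$ has none. Hence $\theta$ has non-zero Lefschetz number on the $\chi$-part of the cohomology. That part is cuspidal, so it contains a self-dual cusp form. No orthogonal group, real discrete series or orbital integral appears.

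The same choice shortens (2). Inertia at the auxiliary prime $p$ maps onto all of the $p$-torsion of a maximal torus of $\Sp_n$, whereas in \cite{KLS} its image is cyclic. Frobenius maps to a Coxeter element. No proper connected subgroup contains both a maximal torus and a Coxeter element, so the theorem of Larsen and Pink for a simple algebraic group applies directly. This removes the analysis of normal subgroups and minuscule representations in \cite[\S2]{KLS}.

Two deep inputs of \cite{KLS} remain: the work of Larsen and Pink (Theorem \ref{LP}) and the existence of the Galois representation attached to $\Pi$ (Theorem \ref{galois}). The other substantial results that we quote are classical. They are Henniart's computation of one Langlands parameter (Theorem \ref{henniart}) and three facts on the cohomology of arithmetic groups (\S\ref{facts}).

The use of Lefschetz numbers on arithmetic quotients goes back to Harder and Rohlfs, and our description of the fixed set follows the method of \cite{Rohlfs}. Kionke \cite{Kionke} computed the Lefschetz numbers of symplectic involutions for principal congruence subgroups. In \cite{BLS} and \cite{BaSp}, Lefschetz numbers are combined with the twisted trace formula to produce cuspidal cohomology. Characters of $p$-power order that force supercuspidality are used for congruences in \cite{FS}, and a wild parameter similar to ours is used at the prime $2$ in \cite[\S4]{KLS2}. What we believe to be new is the use of a single character of odd order to settle both (1) and (2).

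Section \ref{groups} contains the group theory. Section \ref{prelim} chooses $p$ and $\chi$. Section \ref{lefschetz} constructs $\Pi$, and Section \ref{proof} deduces Theorem \ref{main}.

\section{Some finite subgroups of $\PGSp_n$}\label{groups}

Throughout the paper $e_1,\dots,e_n$ is the standard basis, and
\[
\langle u,v\rangle={}^tuJv,\qquad J=\begin{pmatrix}0&1_m\\-1_m&0\end{pmatrix}.
\]
Define $w\in\Sp_n(\Z)$ by $we_i=e_{i+1}$ for $i<n$ and $we_n=-e_1$. Let $p$ be an odd prime. Over an algebraically closed field of characteristic different from $p$, put
\[
A_p=\{\diag(z_1,\dots,z_m,z_1^{-1},\dots,z_m^{-1}) : z_i^p=1\},\qquad
\Delta_p=\langle A_p,w\rangle\subset\Sp_n .
\]
The coordinate lines afford distinct characters of $A_p$, and $w$ permutes them transitively. So $\Delta_p$ is irreducible. By Schur's lemma, every $\Delta_p$-invariant bilinear form is a multiple of $\langle\ ,\ \rangle$.

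In this section $G$ is the adjoint group $\PGSp_n$ over $\Fl$, and $T$ is its diagonal maximal torus. For $p\neq\ell$, the image of $A_p$ in $G$ is the group $T[p]\cong(\Z/p\Z)^m$ of all $p$-torsion points of $T$.

\begin{theorem}\label{large}
There is an integer $d\ge5$, depending only on $n$ and $\ell$, with the following property. Let $p>d$ be a prime different from $\ell$, and let $\Gamma\subset G(\Fl)$ be finite. Suppose that every normal subgroup of $\Gamma$ of index at most $d$ contains the image of $\Delta_p$. Then $\Gamma$ is isomorphic to $\PSp_n(\F_{\ell^k})$ or $\PGSp_n(\F_{\ell^k})$ for some $k\geq 1$.
\end{theorem}

We use \cite[Theorem 0.5]{LP}, with the term ``sufficiently general'' written out. It is the result from which Larsen and Pink derive the structure theorem for finite linear groups that is used in \cite{KLS}. A \emph{Frobenius map} is an endomorphism some power of which is the Frobenius endomorphism of a model over a finite field.

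\begin{theorem}[Larsen--Pink]\label{LP}
There are a scheme $S$ of finite type over $\Fl$ and a closed subgroup scheme of $G\times S$, whose fibres $H_s$ are proper subgroups of $G$, with the following property. If a finite subgroup $\Gamma\subset G(\Fl)$ lies in no $H_s$, then $[G^F,G^F]\subset\Gamma\subset G^F$ for some Frobenius map $F$ of $G$.
\end{theorem}

\begin{lemma}\label{coxeter}
A connected closed subgroup $H\subset G$ that contains $T$ and the image of $w$ is equal to $G$.
\end{lemma}

\begin{proof}
The group $H$ stabilizes no non-zero proper subspace of $\Fl^{\,n}$, so it is reductive. Its roots form a subset $\Psi$ of the root system $\{\pm x_i\pm x_j,\ \pm2x_i\}$ of $G$. Its Weyl group $W_H$ preserves $\Psi$, is generated by the reflections in $\Psi$, and contains the signed permutation
\[
w\colon x_1\mapsto x_2\mapsto\cdots\mapsto x_m\mapsto-x_1 .
\]
A product of reflections in short roots changes an even number of signs, so $\Psi$ contains a long root. Applying $w$, we see that it contains all long roots. Thus $W_H$ contains all sign changes. The image of $W_H$ in the symmetric group $S_m$ is transitive and generated by transpositions, so it is $S_m$. Therefore $W_H$ is the whole Weyl group of $G$, and $\Psi$ contains a short root if $m>1$. It follows that $\Psi$ contains every root, and $\dim H=\dim G$.
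\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
The fibres of a morphism of schemes of finite type over a field have boundedly many connected components. Choose $d\ge5$ so that all the groups $H_s$ and $H_s\cap T$ have at most $d$ components. We give these groups their reduced structure.

Suppose that $\Gamma\subset H_s$. Then $\Gamma\cap H_s^\circ$ is normal of index at most $d$ in $\Gamma$, so $H_s^\circ$ contains the image of $w$. Since $p>d$, the group $T[p]$ lies in the torus $(H_s\cap T)^\circ$. This torus therefore has dimension $m$ and equals $T$. Lemma \ref{coxeter} gives $H_s=G$, a contradiction.

Hence $[G^F,G^F]\subset\Gamma\subset G^F$ for a Frobenius map $F$. By the classification of Frobenius maps \cite[\S11]{Steinberg}, either $G^F\cong\PGSp_n(\F_{\ell^k})$ for some $k$, or $(n,\ell)=(4,2)$ and $G^F$ is a Suzuki group. The Sylow subgroups of odd order in a Suzuki group are cyclic \cite{Suzuki}, so $T[p]\subset\Gamma$ rules out the second case. The commutator subgroup of $\PGSp_n(\F_{\ell^k})$ is $\PSp_n(\F_{\ell^k})$, except for $\Sp_2(\F_2)$ and $\Sp_4(\F_2)$, whose orders $6$ and $720$ are prime to $p$. As $\PSp_n(\F_{\ell^k})$ has index at most $2$ in $\PGSp_n(\F_{\ell^k})$, the theorem follows.
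\end{proof}

\section{Preliminaries at the auxiliary prime}\label{prelim}

\subsection{Choosing the prime}

\begin{lemma}\label{prime}
Let $d$ and $M$ be positive integers. There are infinitely many primes $p\neq\ell$ such that
\begin{enumerate}
\item $p$ splits completely in every Galois extension of $\Q$ of degree at most $d$ that is unramified outside $\{\ell,\infty\}$;
\item the order of $\ell$ in $\F_p^\times$ is divisible by $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hermite--Minkowski theorem, the compositum $L$ of the fields in (1) is a number field. The exponent of $\Gal(L/\Q)$ divides $d!$. Put $N=2\,d!\,M$, and let $a$ be the positive real $N$th root of $\ell$.

The map $g\mapsto g(a)/a$ identifies $\Gal(\Q(\mu_N,a)/\Q(\mu_N))$ with $\mu_r$ for some $r\mid N$, and then $a^r\in\Q(\mu_N)$. So the real field $\Q(a^r)$ is normal over $\Q$, and the irreducible polynomial $x^{N/r}-\ell$ has only real roots. Thus $r$ is $N$ or $N/2$. Choose $g\in\Gal(L(\mu_N,a)/\Q(\mu_N))$ such that $g(a)/a$ has order $N/2$. Then $\tau=g^{d!}$ fixes $L(\mu_N)$, and $\tau(a)/a$ has order $M$.

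By the Chebotarev density theorem, $\tau$ is a Frobenius element at infinitely many primes $p\nmid N\ell$. Such a prime splits completely in $L(\mu_N)$. Modulo a prime above it we have $\ell^{(p-1)/N}=a^{p-1}\equiv\tau(a)/a$, so a power of $\ell$ has order $M$ in $\F_p^\times$.
\end{proof}

\subsection{A character of order $p$}\label{type}

Write $g^*=J^{-1}\,{}^tg\,J$ for the adjoint of a matrix $g$ with respect to $\langle\ ,\ \rangle$. Then
\[
\theta(g)=(g^*)^{-1}
\]
defines an automorphism of $\GL_n$ and of $\PGL_n$ over $\Z$, with $\theta^2=1$.

Let $p$ be an odd prime. Let $E/\Q_p$ be the unramified extension of degree $n$, let $\varphi$ be its Frobenius automorphism, and write $\bar x=\varphi^m(x)$. Choose $b\in\cO_E$ whose reduction generates a normal basis of $\F_{p^n}/\F_p$, and put
\[
\beta=b-\bar b,\qquad \beta_i=\varphi^{i-1}(\beta).
\]
Then $\beta_{i+m}=-\beta_i$, and $\beta_1,\dots,\beta_m$ are linearly independent modulo $p$. In particular $\beta$ is a unit, and its $n$ conjugates are distinct modulo $p$.

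The form $\Tr_{E/\Q_p}(\beta x\bar y)$ on $\cO_E$ is alternating and perfect. By means of a symplectic basis we identify it with $\langle\ ,\ \rangle$ on $\Z_p^n$. Multiplication then embeds $\cO_E$ in $M_n(\Z_p)$, and $x^*=\bar x$ for $x\in E$.

Let $\mu\subset E^\times$ be the group of roots of unity of order prime to $p$, and let $U=1+pM_n(\Z_p)$. Then $E^\times U=p^{\Z}\mu\ltimes U$. Fix a non-trivial character $\psi\colon\Z_p/p\Z_p\to\C^\times$, and define
\[
\chi\bigl(z(1+pX)\bigr)=\psi(\tr\beta X)\qquad(z\in p^\Z\mu,\ X\in M_n(\Z_p)).
\]
Since $\mu$ commutes with $\beta$, this is a character of $E^\times U$. It has order $p$, and it is trivial on $\Q_p^\times$ because $\tr\beta=0$.

The involution $\theta$ preserves $p^\Z\mu$ and $U$. We have $\theta(1+pX)\equiv1-pX^*$ modulo $p^2$, and $\tr(-\beta X^*)=\tr(-X\beta^*)=\tr(\beta X)$. Therefore $\chi\circ\theta=\chi$. So $\chi$ is a $\theta$-invariant character of odd order of the $\theta$-stable open subgroup
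\[
K_p=E^\times U/\Q_p^\times\subset\PGL_n(\Z_p).
\]

\subsection{Its Langlands parameter}

We write $\rec$ for the local Langlands correspondence, normalized as in \cite{HT}, and $W_E\subset W_{\Q_p}$ for the Weil groups. The next result is a special case of theorems of Howe \cite{Howe} and Henniart \cite[\S1.5]{Henniart}. It applies because the conjugates of $\beta$ are distinct modulo $p$. For this formulation see \cite[Theorem 2.5 and Proposition 1.5(a)]{BW}, with $r_0=2$.

\begin{theorem}[Howe, Henniart]\label{henniart}
The representation $\pi$ of $\GL_n(\Q_p)$ compactly induced from $\chi$ is irreducible and supercuspidal. Its parameter $\sigma=\rec(\pi)$ is $\Ind_{W_E}^{W_{\Q_p}}\xi$, where $\xi$ is the character of $E^\times\cong W_E^{\mathrm{ab}}$ that agrees with $\chi$ on $\cO_E^\times$ and has $\xi(p)=(-1)^{n-1}\chi(p)=-1$.
\end{theorem}

\begin{lemma}\label{image}
In a suitable basis, $\sigma$ maps the inertia group onto $A_p$ and maps $W_{\Q_p}$ onto $\Delta_p$.
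\end{lemma}

\begin{proof}
Let $\Phi\in W_{\Q_p}$ be an arithmetic Frobenius element. Its transfer to $W_E^{\mathrm{ab}}$ is $\Phi^n$, so $\Phi^n$ corresponds to an element of $\Q_p^\times$ of valuation $\pm1$. Hence $\xi(\Phi^n)=-1$. Let $e_1\ne0$ be a vector on which $W_E$ acts by $\xi$, and put $e_i=\sigma(\Phi)^{i-1}e_1$. In this basis $\sigma(\Phi)=w$.

The inertia group maps onto $\cO_E^\times\subset W_E^{\mathrm{ab}}$. The unit $u=z(1+px)$, with $z\in\mu$ and $x\in\cO_E$, acts on $e_i$ by
\[
\xi(\varphi^{1-i}u)=\psi(\Tr_{E/\Q_p}\beta_ix).
\]
Since $\beta_{i+m}=-\beta_i$ and $\beta_1,\dots,\beta_m$ are independent modulo $p$, the matrices so obtained are exactly the elements of $A_p$.
\end{proof}

\section{Globalizing a character of odd order}\label{lefschetz}

In this section $G=\PGL_n$, and we prove the following.

\begin{theorem}\label{global}
Let $p\ne\ell$ be a prime, $K_p$ a $\theta$-stable open subgroup of $G(\Z_p)$, and $\chi$ a smooth $\theta$-invariant character of $K_p$ of odd order. Suppose that the representation $\pi$ of $G(\Q_p)$ compactly induced from $\chi$ is irreducible and supercuspidal. Then there is a cuspidal automorphic representation $\Pi$ of $G(\A)$ such that
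\begin{enumerate}
\item $\Pi\cong\Pi^\vee$;
\item $\Pi_\infty$ has the infinitesimal character of the trivial representation;
\item $\Pi_p\cong\pi$, and $\Pi_v$ is unramified for all primes $v\neq\ell,p$.
\end{enumerate}
\end{theorem}

\subsection{The locally symmetric space}

Let $K_\ell$ be the kernel of $G(\Z_\ell)\to G(\Z/\ell^2\Z)$, and put
\[
K=K_\ell\times K_p\times\prod_{v\ne\ell,p}G(\Z_v)\subset G(\Zh).
\]
Regard $\chi$ as a character of $K$. Let $K'$ be its kernel, and let $C=K/K'$. The group $C$ has odd order, and $\theta$ acts trivially on it.

Let $K_\infty=\mathrm O(n)/\{\pm1\}$. The space $\cH=G(\R)/K_\infty$ is the space of positive definite symmetric matrices of determinant $1$. The involution $\theta$ preserves $K_\infty$ and acts on $\cH$ by $x\mapsto J^{-1}x^{-1}J$. Its fixed set $\cH^\theta$ consists of the positive definite symmetric symplectic matrices, so it is the Siegel upper half space $\Sp_n(\R)/\mathrm U(m)$.

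Put $\Lambda=G(\Z)=\GL_n(\Z)/\{\pm1\}$. Since $G(\A)=G(\Q)G(\R)G(\Zh)$, we have
\[
X:=G(\Q)\backslash G(\A)/K_\infty K'=\Lambda\backslash Y,
\qquad\text{where } Y=\cH\times G(\Zh)/K'.
\]
The involution $\theta$ acts on $Y$ and $X$, and $\theta(\gamma y)=\theta(\gamma)\theta(y)$ for $\gamma\in\Lambda$. The group $C$ acts by right translation, and this action commutes with $\theta$.

\begin{lemma}\label{free}
The group $\Lambda$ acts freely on $Y$, and $C$ acts freely on $X$.
\end{lemma}

\begin{proof}
Both claims follow if $\Lambda$ acts freely on $\cH\times G(\Zh)/K$. An element $\gamma$ that fixes a point of $\cH$ has finite order. If it also fixes a coset of $K$, then it is scalar modulo $\ell^2$. Conjugation by $\gamma$ is then an automorphism of finite order of the lattice $M_n(\Z)$ that is trivial modulo $\ell^2\ge4$. By Minkowski's lemma it is trivial, so $\gamma=1$ in $\Lambda$.
\end{proof}

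\subsection{Some classical results}\label{facts}

Cohomology has complex coefficients, and $\Eu$ denotes the Euler characteristic.

\smallskip
\noindent\textbf{(A) The Lefschetz formula.} For $f$ in the finite group $\langle\theta\rangle\times C$,
\[
\sum_i(-1)^i\tr\bigl(f\mid H^i(X)\bigr)=\Eu(X^f).
\]
This is the usual formula for a map of finite order; compare \cite{Rohlfs,Kionke}. It holds although $X$ is not compact. Indeed, the group acts on the Borel--Serre compactification $\overline X$, which is a compact manifold with corners \cite{BoSe}. The flow of an invariant inward-pointing vector field shows that $X\subset\overline X$ is an equivariant homotopy equivalence.

\smallskip
\noindent\textbf{(B) The Gauss--Bonnet formula} \cite{Harder}. If $\Lambda_0\subset\Sp_n(\Z)$ is torsion-free of finite index, then
\[
\Eu(\Lambda_0\backslash\cH^\theta)=[\Sp_n(\Z):\Lambda_0]\,\kappa,\qquad
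\kappa=\prod_{i=1}^m\zeta(1-2i)\ne0 .
\]

\smallskip
\noindent\textbf{(C) Borel's theorems} (\cite[\S3]{Borel83}, \cite[\S5]{Borel81}; see also \cite{BLS}). Let $\fg$ be the Lie algebra of $G(\R)$. Let $V$ be the space of smooth functions of uniform moderate growth on $G(\Q)\backslash G(\A)/K'$. Let $V_0\subset V$ consist of the functions whose constant terms along all proper parabolic subgroups vanish. Then
\[
H^*(X)=H^*(\fg,K_\infty;V),\qquad
H^*(\fg,K_\infty;V_0)=\bigoplus_\Pi H^*(\fg,K_\infty;V_\Pi).
\]
Here $\Pi$ runs over the isomorphism classes of cuspidal automorphic representations of $G(\A)$, and $V_\Pi$ is the $\Pi$-isotypic part of $V_0$. Both identifications come from inclusions of complexes of differential forms, so they respect the actions of $\theta$ and $C$.

\subsection{The fixed points of $\theta$}

\begin{lemma}\label{fixed}
We have $\Eu(X^\theta)\neq0$.
\end{lemma}

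\begin{proof}
We first show that $Y^\theta$ maps onto $X^\theta$. Let $y=(x,gK')$ satisfy $\theta(y)=\gamma y$, where $g\in\GL_n(\Zh)$ and $\gamma\in\GL_n(\Z)$. Applying $\theta$ again gives $y=\theta(\gamma)\gamma y$. By Lemma \ref{free}, $\theta(\gamma)\gamma=\pm1$, that is, $\gamma^*=\pm\gamma$. Modulo $\ell^2$, the matrix $\gamma$ is a scalar multiple of the self-adjoint matrix $\theta(g)g^{-1}=(gg^*)^{-1}$. Since $\ell^2>2$, this forces $\gamma^*=\gamma$.

It follows that $\langle u,\gamma v\rangle$ is a unimodular alternating form on $\Z^n$. All such forms are equivalent, so $\gamma=h^*h$ for some $h\in\GL_n(\Z)$. Then
\[
\theta(hy)=(h^*)^{-1}\gamma y=hy ,
\]
so $hy$ is a point of $Y^\theta$ with the same image in $X$ as $y$.

If $y$ and $\gamma y$ both lie in $Y^\theta$, then $\theta(\gamma)=\gamma$ in $\Lambda$, again by Lemma \ref{free}. Since $Y\to X$ is a covering, we obtain a homeomorphism
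\[
X^\theta\cong\Lambda^\theta\backslash\bigl(\cH^\theta\times(G(\Zh)/K')^\theta\bigr).
\]
The set $(G(\Zh)/K')^\theta$ is finite and contains the identity coset. Hence $X^\theta$ is a non-empty finite disjoint union of manifolds $\Lambda_j\backslash\cH^\theta$, where $\Lambda_j$ acts freely and has finite index in $\Lambda^\theta=\GSp_n(\Z)/\{\pm1\}$. Each of these manifolds has a finite covering of the kind in (B). So each has Euler characteristic a positive multiple of $\kappa$, and the sum is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{global}}

A subscript $\chi$ will denote the $\chi$-eigenspace of $C$. Let $c\in C$ with $c\neq1$. Then $(\theta c)^2=c^2\neq1$, because $C$ has odd order. By Lemma \ref{free}, $c^2$ has no fixed point on $X$, so neither does $\theta c$. Now (A) and Lemma \ref{fixed} give
\begin{equation}\label{key}
\sum_i(-1)^i\tr\bigl(\theta\mid H^i(X)_\chi\bigr)
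=\frac1{|C|}\sum_{c\in C}\chi(c)^{-1}\Eu(X^{\theta c})
=\frac{\Eu(X^\theta)}{|C|}\neq0 .
\end{equation}

Next we check that $V_\chi\subset V_0$. Let $f\in V_\chi$. By Frobenius reciprocity, the span of the right translates of $f$ under $G(\Q_p)$ is a quotient of $\pi$. Let $N$ be the unipotent radical of a proper parabolic subgroup of $G$ over $\Q$, and let $g\in G(\A)$. On that span, the linear form
\[
f'\longmapsto\int_{N(\Q)\backslash N(\A)}f'(ug)\,du
\]
is invariant under $g_p^{-1}N(\Q_p)g_p$. It vanishes because $\pi$ is supercuspidal. Thus $f\in V_0$, and (C) yields
\[
H^*(X)_\chi=\bigoplus_\Pi H^*(\fg,K_\infty;V_{\Pi})_\chi .
\]

The involution $\theta$ carries the summand indexed by $\Pi$ to the one indexed by $\Pi\circ\theta$. By \eqref{key}, it must preserve some non-zero summand. Fix the corresponding $\Pi$. Up to an inner automorphism, $\theta$ is $g\mapsto{}^tg^{-1}$, which takes an irreducible representation to its contragredient \cite{GK}. So $\Pi\cong\Pi^\vee$.

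Since $\Pi_\infty$ has non-zero $(\fg,K_\infty)$-cohomology, Wigner's lemma gives (2). Finally, $\Pi$ contains a non-zero vector on which $K$ acts by $\chi$. Hence $\Pi_v$ is unramified for primes $v\ne\ell,p$, and $\Pi_p\cong\pi$ by Frobenius reciprocity. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

Fix an isomorphism $\C\cong\Ql$. Let $\epsilon$ be the $\ell$-adic cyclotomic character of $G_\Q=\Gal(\overline\Q/\Q)$. Its restriction to $W_{\Q_v}$ is $|\cdot|$ for $v\neq\ell$. We need the following theorem of Kottwitz, Clozel and Harris--Taylor; see \cite{HT}, \cite[Theorem 3.6]{Taylor} and \cite{TY}.

\begin{theorem}\label{galois}
Let $\Pi$ be a self-dual cuspidal automorphic representation of $\GL_n(\A)$. Suppose that $\Pi_\infty$ has the infinitesimal character of an irreducible algebraic representation, and that $\Pi$ is supercuspidal at some prime. Then there is a continuous representation $\rho\colon G_\Q\to\GL_n(\Ql)$ with the following property. If $v\neq\ell$ is a prime at which $\Pi_v$ is unramified or supercuspidal, the Frobenius semisimplification of $\rho|_{W_{\Q_v}}$ is isomorphic to $\rec(\Pi_v)\otimes|\cdot|^{(1-n)/2}$.
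\end{theorem}

\subsection{The Galois representation}

Let $d$ be as in Theorem \ref{large}, and choose $p>d$ by Lemma \ref{prime} with $M=2\,m!\,t$. By Theorem \ref{henniart}, the pair $(K_p,\chi)$ of \S\ref{type} satisfies the hypotheses of Theorem \ref{global}. Let $\Pi$ be the resulting representation, viewed on $\GL_n(\A)$, and let $\rho$ be given by Theorem \ref{galois}. Then $\rho$ is unramified outside $\{\ell,p,\infty\}$. Since $\sigma$ is irreducible, we may conjugate $\rho$ so that
\[
\rho|_{W_{\Q_p}}=\sigma\otimes|\cdot|^{(1-n)/2},
\]
with $\sigma$ written in the basis of Lemma \ref{image}. In particular $\rho$ is irreducible.

Since $\Pi$ is self-dual, the Chebotarev density theorem gives $\rho^\vee\cong\rho\otimes\epsilon^{n-1}$. So $\rho$ preserves a non-zero bilinear form up to the multiplier $\epsilon^{1-n}$. This form is invariant under $\sigma(W_{\Q_p})=\Delta_p$, and is therefore a multiple of $\langle\ ,\ \rangle$. Thus $\rho$ takes values in $\GSp_n(\Ql)$.

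By compactness, the entries of $\rho$ lie in a finite extension of $\Q_\ell$, which we take to contain $\mu_p$ and $\sqrt p$. Moreover $\rho$ stabilizes a lattice over the ring of integers $\cO$ of this field. As $p\in\cO^\times$, the lattice is stable under $\Delta_p$, and the idempotents of $\cO[A_p]$ split it into its intersections with the coordinate lines. These are permuted by $w$, so the lattice is a multiple of $\cO^n$. Hence $\rho$ takes values in $\GSp_n(\cO)$. Reducing and passing to the adjoint group, we get
\[
\bar\rho\colon G_\Q\longrightarrow\PGSp_n(\Fl).
\]
It maps a decomposition group at $p$ onto the image of $\Delta_p$, and the inertia subgroup onto $T[p]$.

\subsection{Its image}

Let $\Gamma$ be the finite group $\bar\rho(G_\Q)$, and let $\Gamma'$ be a normal subgroup of index at most $d$. Inertia at $p$ maps to a $p$-group and $p>d$, so the Galois extension of $\Q$ with group $\Gamma/\Gamma'$ is unramified outside $\{\ell,\infty\}$. By Lemma \ref{prime}(1), $p$ splits completely in it. This means that $\Gamma'$ contains the image of $\Delta_p$. By Theorem \ref{large}, $\Gamma$ is isomorphic to $\PSp_n(\F_{\ell^k})$ or $\PGSp_n(\F_{\ell^k})$ for some $k\ge1$.

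The prime $p$ divides $|\Gamma|$, and hence divides
\[
|\PGSp_n(\F_{\ell^k})|=\ell^{km^2}\prod_{i=1}^m(\ell^{2ik}-1).
\]
By Lemma \ref{prime}(2), $2\,m!\,t$ divides $2ik$ for some $i$ with $1\le i\le m$. Since $i$ divides $m!$, it follows that $t$ divides $k$. The fixed field of $\ker\bar\rho$ is the required extension. \qed

\end{document}
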